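# Gluing the local invariants of a block: beyond a theorem of Lluís Puig

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Puig states that a folder structure on a Frobenius $P$-category comes from a unique regular central $k^*$-extension of its selfcentralizing subcategory. We prove existence and uniqueness over any closed set of subgroups and for any Abelian coefficient group, from data on normal inclusions only. We also identify the exact hypothesis needed on a folder structure. For a block in odd characteristic we then glue a second local invariant: the Dade classes attached to the selfcentralizing Brauer pairs all come from one fusion-stable endo-permutation module of the defect group. This module is computed from character degrees, by means of an analogue of Wielandt's fixed point formula for blocks of defect zero.

## 1. Introduction

**1.1.** Let $k$ be an algebraically closed field of characteristic $p>0$, let $G$ be a finite group and $b$ a block of $kG$. Fix a maximal Brauer pair $(P,e_P)$ of $b$, and write $(Q,e_Q)$ for the Brauer pairs it contains. Denote by $\mathcal F_{(b,G)}$ the associated *Frobenius $P$-category*, or saturated fusion system.

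A subgroup $Q$ of $P$ is *selfcentralizing* when the image $\bar e_Q$ of $e_Q$ is a block of defect zero of $\bar C_G(Q)=C_G(Q)/Z(Q)$. The group $N_G(Q,e_Q)$ then acts on the matrix algebra
$$S_Q=k\bar C_G(Q)\,\bar e_Q .\tag{1.1.1}$$
This action provides two invariants. The first is the Külshammer–Puig central extension $\hat N_G(Q,e_Q)/C_G(Q)$ of $\mathcal F_{(b,G)}(Q)$ by $k^*$. The second is the class $v_Q$ of $S_Q$ in the Dade group of $N_P(Q)/Q$.

**1.2.** Let $Z$ be an Abelian group. A *$Z$-group* is a central extension by $Z$, and homomorphisms of $Z$-groups are the identity on $Z$. A *regular central $Z$-extension* of a category $\mathcal C$ is a category $\hat{\mathcal C}$ over $\mathcal C$, with the same objects, in which the liftings of each morphism form a $Z$-torsor and composition is $Z$-bilinear.

**1.3.** Linckelmann conjectured that the first invariants are the automorphism groups in one regular central $k^*$-extension of $\mathcal F^{\rm sc}_{(b,G)}$, the full subcategory over the selfcentralizing subgroups [17, Conjecture 4.2]. He described the obstruction in [19]. Libman showed that a natural approach to its vanishing fails [16], and Park showed that a solution need not be unique [23].

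Puig's main theorem [25, Theorem 3.7] asserts existence and uniqueness for any Frobenius $P$-category endowed with a *folder structure*. He deduces the conjecture [25, Corollary 3.8] from the folder structure given in [24, Theorem 11.32].

**1.4.** Theorem 2.3 below strengthens Puig's theorem in three ways.

* The selfcentralizing subgroups are replaced by any set closed under conjugacy and overgroups.
* The group $k^*$ is replaced by any Abelian group, $p$-torsion allowed.
* Data are required only for normal inclusions.

The proof does not use perfect localities. As in [19], its main input is the contractibility of the orbit space.

It follows that a folder structure comes from an extension if and only if it is *inner* (Corollary 2.5). This condition is tacit in [25] and cannot be omitted (Example 2.6).

**1.5.** Our main result on blocks is Theorem 5.3. For $p$ odd, there is a fusion-stable element $v$ of the Dade group of $P$ such that
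$$v(Q)=v_Q\quad\text{for every selfcentralizing subgroup }Q\text{ of }P,\tag{1.5.1}$$
where $v(Q)$ is the Brauer quotient. Gluing problems for Dade classes are studied in [5], [10] and [21], and in general they are obstructed. To our knowledge (1.5.1) is new.

The function defining $v$ also determines a solution of Linckelmann's problem, and for $p=2$ we construct a canonical solution. We use neither [24, Theorem 11.32] nor the polarizations of [24, Ch. 9]. Example 3.6 explains why we avoid splittings defined on all Dade algebras at once.

**1.6.** The key step is Theorem 4.7. Let $p$ be odd, and let $U\cong C_p\times C_p$ act on a finite group $N$, stabilizing a block of defect zero with nonzero Brauer image. For $A\le U$, let $\theta_A$ be the corresponding character of defect zero of $C_N(A)$, and set $c(A)=|C_N(A)|/\theta_A(1)$. Then the associated Dade class is torsion, and
$$c(1)\,c(U)^p=\prod_{|A|=p}c(A).\tag{1.6.1}$$
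For the trivial character of a $p'$-group, this is Wielandt's formula [30]. Salminen reduced the torsion statement to simple groups and proved it for $p\ge5$ [27], [28]. Our reduction follows the same Clifford-theoretic route. Theorem 4.7 is the only place where the classification of finite simple groups enters.

**1.7.** Two questions are left open. We do not prove (1.5.1) for $p=2$. Nor do we decide whether every compatible family of cohomology classes on an arbitrary $\mathcal F^{\rm sc}$ can be glued, which is the form of the problem stated in [22]. Example 2.7 shows that this fails, at every prime, for some closed sets of selfcentralizing subgroups.

## 2. Normal foldings and regular central extensions

**2.1.** Let $\mathcal F$ be a Frobenius $P$-category. We write $\mathcal F(R,Q)$ for the set of morphisms from $Q$ to $R$, $\mathcal F(R)$ for the automorphism group of $R$, and $\mathcal F(R)_Q$ for the stabilizer of a subgroup $Q\le R$.

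A nonempty set $\mathfrak X$ of subgroups of $P$ is *closed* if it is stable under $\mathcal F$-isomorphisms and overgroups. Let $\mathcal F^{\mathfrak X}$ be the full subcategory over such a set, and $\mathcal I$ its groupoid of isomorphisms.

A *chain* is a functor $\mathfrak q:\Delta_n\to\mathcal F^{\mathfrak X}$, where $\Delta_n=\{0<\dots<n\}$. The isomorphism classes of chains form a simplicial set $K$, the *orbit space*. Linckelmann proved that $K$ is contractible [18]. Hence, for any Abelian group $Z$,
$$H^2(K,Z)=0=H^3(K,Z).\tag{2.1.1}$$

**2.2.** A *normal $Z$-folding* of $\mathcal F^{\mathfrak X}$ consists of a regular central $Z$-extension $\hat{\mathcal I}$ of $\mathcal I$ and, for each normal inclusion $Q\trianglelefteq R$ in $\mathfrak X$, a $Z$-group homomorphism
$$\rho^R_Q:\hat{\mathcal I}(R)_Q\longrightarrow\hat{\mathcal I}(Q)$$
lifting the restriction map. Write $c_\varphi$ for conjugation by any lifting of an isomorphism $\varphi$. We impose two conditions.

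(2.2.1) *If an $\mathcal F$-isomorphism $\varphi:R\to R'$ restricts to $\psi:Q\cong Q'$, then $\rho^{R'}_{Q'}\circ c_\varphi=c_\psi\circ\rho^R_Q$.*

(2.2.2) *If $Q_0\le Q_1$ are both normal in $Q_2$, then $\rho^{Q_1}_{Q_0}\circ\rho^{Q_2}_{Q_1}=\rho^{Q_2}_{Q_0}$ on the stabilizer of $Q_0$ and $Q_1$.*

The second condition forces $\rho^Q_Q={\rm id}$. Any regular central $Z$-extension of $\mathcal F^{\mathfrak X}$ *induces* a normal folding, by the rule $\hat\iota\circ\rho^R_Q(\hat\sigma)=\hat\sigma\circ\hat\iota$, where $\hat\iota$ lifts the inclusion.

**Theorem 2.3.** *For any closed set $\mathfrak X$ and any Abelian group $Z$, every normal $Z$-folding of $\mathcal F^{\mathfrak X}$ is induced by a regular central $Z$-extension of $\mathcal F^{\mathfrak X}$. This extension is unique up to an isomorphism which is the identity on $\hat{\mathcal I}$.*

**Proof:** We first define $\rho^R_Q$ for every inclusion $Q\le R$ in $\mathfrak X$. Given $\hat\sigma\in\hat{\mathcal I}(R)_Q$, choose a $\hat\sigma$-stable subnormal series from $Q$ to $R$, for instance the series of successive normalizers, and compose the given maps along it.

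The result is independent of the series, by induction on $|R:Q|$. Indeed, let $R_1,R_2<R$ be the penultimate terms of two series, and set $R_0=R_1\cap R_2$. By induction, the part from $Q$ to $R_i$ may be replaced by a fixed series from $Q$ to $R_0$ followed by $R_0\trianglelefteq R_i$. By (2.2.2), both results then agree with the one obtained from $R_0\trianglelefteq R$. Thus (2.2.1) and (2.2.2) hold without any normality assumption.

For a morphism $f:Q\to R$ inducing $f_*:Q\cong f(Q)$, set $f^*=c_{f_*}^{-1}\circ\rho^R_{f(Q)}$. Then $(gf)^*=f^*g^*$ wherever the right-hand side is defined.

Choose a representative $f$ of each isomorphism class of arrows. Let $L$ be the set of symbols $\hat\beta[f]\hat\alpha$, where $\hat\alpha$ and $\hat\beta$ are morphisms of $\hat{\mathcal I}$ composable with $f$, modulo the relations
$$\hat\beta\hat\sigma[f]\hat\alpha=\hat\beta[f]f^*(\hat\sigma)\hat\alpha .$$
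The groupoid $\hat{\mathcal I}$ acts on both sides of $L$. The symbols with $\beta f\alpha=g$ form a $Z$-torsor $L_g$. Whenever $x\in L_g$ and $\hat\sigma$ stabilizes the image of $g$, we have
$$\hat\sigma\,x=x\,g^*(\hat\sigma).\tag{2.3.1}$$

Next, for one pair $(g,f)$ in each isomorphism class of composable pairs, choose a $Z$-bilinear map $*:L_g\times L_f\to L_{gf}$. Extend it to all pairs by
$$(\hat\gamma y\hat\beta^{-1})*(\hat\beta x\hat\alpha^{-1})=\hat\gamma\,(y*x)\,\hat\alpha^{-1}.\tag{2.3.2}$$
By bilinearity, this rule does not depend on the liftings of $\alpha,\beta,\gamma$. It remains to check it when $(\alpha,\beta,\gamma)$ is an automorphism of $(g,f)$. We may then take $\hat\beta=g^*(\hat\gamma)$ and $\hat\alpha=f^*(\hat\beta)=(gf)^*(\hat\gamma)$. By (2.3.1), the elements $x$, $y$ and $y*x$ are all fixed. So $*$ is well defined.

Write $(z*y)*x=a(h,g,f)\cdot z*(y*x)$ for $z\in L_h$, with $a(h,g,f)\in Z$. By (2.3.2), $a$ is a function on the $3$-simplices of $K$. Comparing the five bracketings of a fourfold product shows that it is a cocycle. By (2.1.1) we can modify $*$ by a $2$-cochain of $K$ so that it becomes associative, and this preserves (2.3.2).

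The torsor $L_{{\rm id}_Q}$ contains a unique idempotent $1_Q$. Multiplication by $1_Q$, on either side, is an idempotent automorphism of each torsor on which it is defined, hence the identity. So $L$ is a regular central $Z$-extension of $\mathcal F^{\mathfrak X}$.

By uniqueness of idempotents, $\hat\alpha1_Q=1_{Q'}\hat\alpha$ for $\hat\alpha:Q\to Q'$. Thus $\hat\alpha\mapsto\hat\alpha1_Q$ identifies $\hat{\mathcal I}$ with the groupoid of isomorphisms of $L$, and turns the two actions into composition. By (2.3.1), $L$ induces the given folding.

Any other extension inducing this folding satisfies (2.3.1). Lifting the chosen representatives therefore identifies its morphisms with $L$, compatibly with both actions. Its composition satisfies (2.3.2), so it differs from $*$ by a $2$-cocycle of $K$. By (2.1.1), this is the coboundary of a $1$-cochain, and multiplication by that cochain gives the required isomorphism. ∎

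**2.4.** We recall the setting of [25, §2]. The chains are the objects of a category $\mathfrak{ch}^*(\mathcal F^{\mathfrak X})$. A morphism from $(\mathfrak q,\Delta_n)$ to $(\mathfrak r,\Delta_m)$ is a pair $(\nu,\delta)$, where $\delta:\Delta_m\to\Delta_n$ preserves the order and $\nu:\mathfrak q\circ\delta\cong\mathfrak r$ is a natural isomorphism.

A *folder structure* is a functor $\widehat{\mathfrak{aut}}$ from this category to $Z$-groups which lifts $\mathfrak q\mapsto{\rm Aut}(\mathfrak q)$. We call it *inner* if, for every $Q\in\mathfrak X$, each $\sigma\in\mathcal F(Q)$ acts on $\widehat{\mathfrak{aut}}(Q)$ as conjugation by a lifting of $\sigma$.

**Corollary 2.5.** *A folder structure on $\mathcal F^{\mathfrak X}$ comes from a regular central $Z$-extension if and only if it is inner. The extension is then unique up to isomorphism.*

**Proof:** The condition is clearly necessary. Assume that it holds. In each isomorphism class of objects, choose $Q_0$ and isomorphisms $t_Q:Q_0\to Q$. Let $\hat{\mathcal I}(Q',Q)$ be a copy of $\widehat{\mathfrak{aut}}(Q_0)$, with $\hat\sigma$ lying over $t_{Q'}\sigma t_Q^{-1}$. Identify $\hat{\mathcal I}(Q)$ with $\widehat{\mathfrak{aut}}(Q)$ through $\widehat{\mathfrak{aut}}(t_Q)$. Innerness gives $c_\varphi=\widehat{\mathfrak{aut}}(\varphi)$ for all isomorphisms $\varphi$.

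The morphism from a chain $\mathfrak q$ to its last term identifies $\widehat{\mathfrak{aut}}(\mathfrak q)$ with the stabilizer, in $\hat{\mathcal I}(\mathfrak q(n))$, of the images of all the terms. The morphism from the chain $Q\le R$ to its first term then defines $\rho^R_Q$.

Functoriality gives (2.2.1) and (2.2.2) for all inclusions. It also shows that $\widehat{\mathfrak{aut}}(\nu,\delta)$ is the restriction of $f^*$, where $f$ is the composite $\mathfrak r(m)\cong\mathfrak q(\delta(m))\to\mathfrak q(n)$. So the extension given by Theorem 2.3 induces $\widehat{\mathfrak{aut}}$.

In any other extension inducing $\widehat{\mathfrak{aut}}$, liftings of the $t_Q$ identify the groupoid of isomorphisms with $\hat{\mathcal I}$, and the induced normal folding with ours. Uniqueness follows. ∎

**Example 2.6.** Let $E\ne1$ be a cyclic $p'$-group acting faithfully on an Abelian $p$-group $P$, and let $\mathcal F$ be the Frobenius category of $P\rtimes E$. Then $\mathcal F^{\rm sc}$ is the group $E$, and every chain has automorphism group $E$.

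Sending $(\nu,\delta)$ to the composite $\mathfrak q(0)\to\mathfrak q(\delta(0))\cong\mathfrak r(0)$ defines a functor $\kappa$ with values in $E$. Choose a nontrivial bicharacter $\beta:E\times E\to k^*$. Send every chain to $k^*\times E$, and send $(\nu,\delta)$ to
$$(\lambda,y)\longmapsto\big(\lambda\,\beta(\kappa(\nu,\delta),y),\,y\big).$$
This folder structure is not inner. Hence [25, Theorem 3.7] must be read with the hypothesis of Corollary 2.5.

**Example 2.7.** A family of classes $\alpha_Q\in H^2(\mathcal F(Q),k^*)$, for $Q\in\mathfrak X$, is *compatible* if it is invariant under isomorphisms and if $\alpha_Q$ and $\alpha_R$ agree on $\mathcal F(R)_Q$ whenever $Q\le R$. Such a family cannot replace the folding in Theorem 2.3.

Choose an odd prime $\ell\equiv1\pmod p$. For $i=1,2,3$, let $K_i=\langle x_i,y_i\rangle\rtimes U_i$. Here $\langle x_i,y_i\rangle$ is extraspecial of order $\ell^3$ and exponent $\ell$, and $U_i$ has order $p$ and acts with inverse nontrivial eigenvalues on $x_i$ and $y_i$. Let $H$ be the central product of the $K_i$ in which all the $[x_i,y_i]$ equal one element $z$.

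Set $M=\mathbb F_pH$ and $G=M\rtimes H$. Let $\mathcal F$ be the Frobenius category of $G$ on $P=MU_1U_2U_3$. The subgroups containing some $Q_i=MU_i$ are selfcentralizing and form a closed set $\mathfrak X$, since each is $\mathcal F$-conjugate only to itself.

We have $N_G(Q_1)/Q_1=K_2\circ K_3$. Define $\alpha_{Q_1}$ by the central extension $K_2\times K_3$, with its kernel embedded in $k^*$, and let all other $\alpha_Q$ be trivial. For $Q>Q_1$, the image of $N_G(Q)$ lies in $K_2\times U_3$ or in $U_2\times K_3$, and the extension splits over both. So the family is compatible.

Suppose that it comes from an extension of $\mathcal F^{\mathfrak X}$. A lifting of $z$ at $P$ restricts to a lifting $\hat z$ at every $Q\in\mathfrak X$. For $\{i,j,l\}=\{1,2,3\}$, write $[\hat x_i,\hat y_i]=\lambda_i\hat z$ at $Q_jQ_l$. By restriction, the same equality holds at $Q_j$ and at $Q_l$. The splittings at $Q_2$ and $Q_3$ give $\lambda_3=\lambda_1=\lambda_2$, whereas $\alpha_{Q_1}$ gives $\lambda_2\ne\lambda_3$.

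## 3. Dade algebras and their Brauer quotients

**3.1.** Let $U$ be a finite $p$-group. A *Dade $U$-algebra* is a $U$-algebra $S={\rm End}_k(V)$ having a $U$-stable basis and a nonzero Brauer quotient $S(U)$. The action lifts uniquely to $V$. We write $[S]$ for the class of $S$ in the Dade group $D(U)$. The following facts are standard [29, §§28–30], [20, Ch. 7].

* For $A\le U$, the algebra $S(A)$ is a Dade $N_U(A)/A$-algebra. Brauer quotients are transitive and commute with tensor products.
* We have $[S^{\rm op}]=-[S]$. We have $[jSj]=[S]$ for any idempotent $j\in S^U$ with ${\rm Br}_U(j)\neq0$.
* We have $[S]=0$ if and only if $V$ is a permutation module. In that case $S(A)={\rm End}_k(V(A))$.

**3.2.** For a finite $U$-set $X\neq\emptyset$, let $\Omega(X)$ be the kernel of the augmentation $k[X\sqcup X]\to k$. Set $\Omega(\emptyset)=k$. Then $T(X)={\rm End}_k(\Omega(X))$ is a Dade $U$-algebra, whose class is the relative syzygy $\Omega_X$, and $T(X)(A)=k$ when $X^A=\emptyset$ [1], [2].

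When $X^A\ne\emptyset$, the augmentation splits over $A$, so that $\Omega(X)(A)=\Omega(X^A)$. In both cases we obtain an isomorphism
$$T(X)(A)\cong T(X^A).\tag{3.2.1}$$
These isomorphisms are natural and transitive, because either the target is $k$ or they come from Brauer quotients of permutation modules. The same holds with $\Omega(X)^*$ in place of $\Omega(X)$.

Let $C(U)$ be the group of integer-valued functions on the conjugacy classes of subgroups of $U$. It is generated by the functions $\omega_X$, where $\omega_X(A)$ is $1$ if $X^A\neq\emptyset$ and $0$ otherwise. We quote four results.

(3.2.2) *There is a homomorphism $\Psi:C(U)\to D(U)$ with $\Psi(\omega_X)=\Omega_X$ for all $X$* [3]. It kills the constants, and it commutes with restrictions, isomorphisms and Brauer quotients.

(3.2.3) *Let $p$ be odd. If $|U|=p$, then $D(U)=(\mathbb Z/2)\,\Omega_{U/1}$. If $U\cong C_p\times C_p$, then $D(U)=\mathbb Z\,\Omega_{U/1}\oplus\bigoplus_{|A|=p}(\mathbb Z/2)\,\Omega_{U/A}$* [11].

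(3.2.4) *For $p$ odd, an element of $D(U)$ is determined by its images in the groups $D(B/A)$, where $B/A$ runs over the sections isomorphic to $C_p$ or $C_p\times C_p$* [8, Theorem 13.1].

(3.2.5) *For $p=2$, the image of $\Psi$ contains $4D(U)$.* Indeed, $D(U)$ is generated by this image and by elements of order dividing $4$ [4, Theorem 9.5].

**Lemma 3.3.** *Let $p$ be odd, let $S$ be a Dade $U$-algebra and let $h\in C(U)$. Assume the following.*

1. *For every section $B/A$ of order $p$, the class of $S(A)$ in $D(B/A)$ is zero exactly when $h(A)-h(B)$ is even.*
2. *For every section $B/A\cong C_p\times C_p$, the class of $S(A)$ in $D(B/A)$ is torsion, and $h(A)+p\,h(B)=\sum_{A<C<B}h(C)$.*

*Then $[S]=\Psi(h)$.*

**Proof:** By (3.2.4) we may assume that $U$ is $C_p$ or $C_p\times C_p$. In the first case $\Psi(h)=(h(1)-h(U))\,\Omega_{U/1}$, as required. In the second case the hypothesis gives
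$$h=h(U)\,\omega_{U/U}+\sum_{|A|=p}\big(h(A)-h(U)\big)\,\omega_{U/A}.$$
So $\Psi(h)$ and $[S]$ are both torsion. By (3.2.3), a torsion class is determined by its images in the groups $D(U/A)$ with $|A|=p$, where the first case applies. ∎

**3.4.** We now carry invertible elements to Brauer quotients. The method is to cancel the Dade class against a standard module, in the spirit of Rickard's endosplit resolutions [26, §7].

Say that $s\in S^*$ *lies over* $\alpha\in{\rm Aut}(U)$ if $sus^{-1}=\alpha(u)$ in $S$ for all $u\in U$. Such an $s$ induces an automorphism of $S(U)$. If $[S]=0$, it also acts on $V(U)$, and so defines an element $s(U)\in S(U)^*$.

In general, let $m$ be a power of $p$ and $T$ a Dade $U$-algebra with $m[S]+[T]=0$. Let $s\in S^*$ and $t\in T^*$ lie over the same $\alpha$. Let $\bar t\in T(U)^*$ induce the same automorphism of $T(U)$ as $t$. By the Skolem–Noether theorem, and since $\lambda\mapsto\lambda^m$ is bijective on $k^*$, there is a unique $\bar s\in S(U)^*$ which induces the same automorphism as $s$ and satisfies
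$$(s^{\otimes m}\otimes t)(U)=\bar s^{\,\otimes m}\otimes\bar t.\tag{3.4.1}$$
The next three properties hold for permutation modules, and hence in general by uniqueness in (3.4.1).

(3.4.2) *The element $\bar s$ is multiplicative in $(s,t,\bar t)$. If $\alpha$, $t$ and $\bar t$ are trivial, then $\bar s={\rm Br}_U(s)$.*

(3.4.3) *Let $j\in S^U$ be an idempotent commuting with $s$, with ${\rm Br}_U(j)\neq0$. Then the construction for $jSj$ sends $js$ to ${\rm Br}_U(j)\,\bar s$.*

(3.4.4) *Let $A\trianglelefteq U$ be $\alpha$-stable, and let $t'\in T(A)^*$ induce the same automorphism as $t$. If $(s,t,t')$ gives $s'\in S(A)^*$, then $(s',t',\bar t)$ gives $\bar s$ in $S(A)(U/A)=S(U)$.*

**Proposition 3.5.** *For $p=2$ there is a canonical rule $(\alpha,s)\mapsto\bar s$, defined on all Dade algebras and invariant under isomorphisms, which satisfies (3.4.2)–(3.4.4) with $t$, $t'$ and $\bar t$ omitted.*

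**Proof:** Take $m=4$. Call $(T,t)$ *rational* if $T=k\otimes{\rm End}_{\mathbb F_2}(W)$ for an $\mathbb F_2U$-module $W$, and $t\in GL(W)$. Then $T(U)$ has an $\mathbb F_2$-form, which is a matrix algebra. As $\mathbb F_2^*=1$, this form contains exactly one admissible $\bar t$, and we always use that one.

Rational pairs exist. By (3.2.5), some $\mathbb F_2U$-module $W_0$ has class $-4[S]$. Let $\Gamma$ be the stabilizer of $[S]$ in ${\rm Aut}(U)$, and set $W={\rm Ind}_U^{U\rtimes\Gamma}W_0$. As a $U$-module, $W$ is a direct sum of endo-permutation modules of class $-4[S]$, so it is itself endo-permutation of that class. If $s$ lies over $\alpha$, then $\alpha\in\Gamma$, and we take for $t$ the action of $\alpha$ on $W$.

Suppose that two rational pairs $(T,t)$ and $(T_1,t_1)$ give $\bar s$ and $\bar s_1$. Let $t^\vee$ be the contragredient of $t$. The modules $W\otimes W^*$ and $W^*\otimes W_1$ are permutation modules, and rationality gives
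$$(t\otimes t^\vee)(U)=\bar t\otimes\overline{t^\vee},\qquad (t^\vee\otimes t_1)(U)=\overline{t^\vee}\otimes\bar t_1 .$$
Computing $(s^{\otimes4}\otimes t\otimes t^\vee\otimes t_1)(U)$ with the two corresponding groupings gives $\bar s^{\otimes4}=\bar s_1^{\otimes4}$. Hence $\bar s=\bar s_1$.

Restrictions and Brauer quotients of rational pairs are rational, so the three properties follow from 3.4. ∎

**Example 3.6.** For $p$ odd, no rule $(\alpha,s)\mapsto\bar s$ on all Dade algebras is multiplicative, transitive, and equal to $s(U)$ whenever $[S]=0$.

Indeed, take $U=C_p\times C_p$, and let $V$ be the tensor square of the augmentation ideal of $kU$, with its natural action of $GL_2(p)$. Since $S(U)=k$, such a rule would give a linear character of $GL_2(p)$, which is necessarily trivial on $-1$. For $|A|=p$, however, $V$ is a permutation $A$-module, and
$$V(A)=\hat H^0(A,V)\cong\hat H^{-2}(A,k)=A\otimes k .$$
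So transitivity forces the value $-1$ at $-1$.

## 4. A Wielandt formula for blocks of defect zero

**4.1.** Let $\hat N$ be a $k^*$-group with finite quotient $N$, and let $k_*\hat N$ be its twisted group algebra. This algebra is a direct factor of the group algebra of a finite central $p'$-extension of $N$, so ordinary block theory applies to it. An ordinary group $N$ is regarded as $k^*\times N$.

Let a $p$-group $U$ act on $\hat N$, fixing $k^*$. Since $k^*$ has no $p$-torsion, $k_*\hat N$ has a $U$-stable basis, and its Brauer quotient at $A\le U$ is $k_*C_{\hat N}(A)$.

We call $(\hat N,e)$ a *$U$-pair* if $e$ is a $U$-stable block of defect zero with ${\rm Br}_U(e)\ne0$. Then $S=S_e=k_*\hat Ne$ is a Dade $U$-algebra. In particular, $e_A={\rm Br}_A(e)$ is a block of defect zero of $C_{\hat N}(A)$, with algebra $S(A)$. We set
$$c(A)=c_e(A)=|C_N(A)|\big/\sqrt{\dim S(A)} .\tag{4.1.1}$$
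This is a positive integer prime to $p$. *In the rest of this section $p$ is odd.*

**Lemma 4.2.** *Let $|U|=p$. Then $c(1)\equiv c(U)\pmod p$ if $[S]=0$, and $c(1)\equiv-c(U)\pmod p$ otherwise.*

**Proof:** The linear form "coefficient of $1$" equals $c(1)^{-1}{\rm tr}$ on $S$ and $c(U)^{-1}{\rm tr}$ on $S(U)$. It is preserved by ${\rm Br}_U$. Evaluate it at a primitive idempotent $i$ of $S^U$ with ${\rm Br}_U(i)\ne0$. The rank of ${\rm Br}_U(i)$ is $1$. The rank of $i$ is $1$ if $[S]=0$, and $p-1$ otherwise. ∎

**Lemma 4.3.** *Let $M$ be a $U$-stable normal subgroup of $N$. For every $U$-pair $(\hat N,e)$ there is a $U$-pair $(\hat M,f)$ with ${\rm Br}_U(ef)\ne0$. If $p\nmid|N:M|$, every $U$-pair $(\hat M,f)$ arises in this way.*

*For such $e$ and $f$, let $I$ be the stabilizer of $f$ in $N$. There is a $U$-pair $(\widehat{I/M},g)$ such that*
$$[S_e]=[S_f]+[S_g]\quad\text{and}\quad c_e=c_f\,c_g .\tag{4.3.1}$$

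**Proof:** Apply ${\rm Br}_U$ to $e=\sum_fef$, respectively to $f=\sum_eef$. Nontrivial $U$-orbits contribute zero, so some stable term survives. A block covered by a block of defect zero has defect zero, and the converse holds when the index is prime to $p$. This proves the first two statements.

By the Fong–Reynolds correspondence, $ef$ is a block of $\hat I$ with algebra $fS_ef$, and the degree is divided by $|N:I|$. The same applies to $e_A$ and $f_A$. The stabilizer of $f_A$ is $C_I(A)$, because $f\cdot{}^xf=0$ implies $f_A\cdot{}^xf_A=0$ for $x\in C_N(A)$. So replacing $(\hat N,e)$ by $(\hat I,ef)$ changes neither $[S_e]$ nor $c_e$, and we may assume that $I=N$.

Now $k_*\hat Nf=S_f\otimes B$, where $B$ is the centralizer of $S_f$. The algebra $B$ is $U$-stable and $N/M$-graded, with one-dimensional components spanned by units. So $B=k_*\widehat{N/M}$, and $S_e=S_f\otimes S_g$ for a block $g$ of $B$. Taking Brauer quotients gives
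$$k_*C_{\hat N}(A)f_A=S_f(A)\otimes B(A).$$
Comparing dimensions, we get $|C_N(A):C_M(A)|=|C_{N/M}(A)|$, and (4.3.1) follows. ∎

In what follows $\epsilon=\pm1$, and $GL^\epsilon_n$ denotes the linear or the unitary group. The defining characteristic is denoted by $r$.

**Lemma 4.4.** *Let $p$ divide $n$ and $q-\epsilon$. Let $Z_p$ be the Sylow $p$-subgroup of the center of $SL_n^\epsilon(q)$, and set $N=SL^\epsilon_n(q)/Z_p$. Let $\delta\in PGL^\epsilon_n(q)$ have order $p$, and let $2d$ be the dimension of its class in the algebraic group $PGL_n$. Then every $\langle\delta\rangle$-pair $(N,e)$ satisfies $c(1)/c(\langle\delta\rangle)=q^d$.*

**Proof:** Set $\Gamma=GL_n^\epsilon(q)$, and let $J$ be the subgroup of elements whose determinant has order prime to $p$. Since $\delta$ centralizes $J/SL^\epsilon_n(q)$, Lemma 4.3 allows us to replace $N$ by $J/Z_p$.

Let $e'$ be the block of $J$ lifting $e$. As $\Gamma/J$ is a cyclic $p$-group, the sum $b$ of the $\Gamma$-conjugates of $e'$ is a block of $\Gamma$. A defect group $D$ of $b$ satisfies $D\cap J=Z_p$, so $D$ is metacyclic.

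Since $p$ is odd and divides $q-\epsilon$, the block $b$ is the union of Lusztig series $\mathcal E_p(\Gamma,s)$ attached to a semisimple $p'$-element $s$, and $D$ is conjugate to a Sylow $p$-subgroup of $C_\Gamma(s)$ [13]. Write
$$C_\Gamma(s)=\prod_i GL_{m_i}^{\epsilon^{d_i}}(q^{d_i}).$$
This group contains an elementary Abelian $p$-group of rank $\sum m_i$, so $\sum m_i\le2$. If $m_1=2$, then $p$ divides $d_1=n/2$, and this subgroup of rank two has determinant $1$. That contradicts $D\cap J=Z_p$.

Hence $C_\Gamma(s)$ is a maximal torus $T$, and $|\Gamma|/\chi(1)=|\Gamma|_r|T|$ for every character $\chi$ in $b$. Taking $p'$-parts gives $c(1)=|\Gamma|_r\,|T|_{p'}$.

Lift $\delta$ to a $p$-element $x\in\Gamma$, and set $H=C_\Gamma(x)$. By [7, Theorem 3.2], ${\rm Br}_{\langle x\rangle}(b)$ is the sum of the idempotents of the series $\mathcal E_p(H,t)$, where $t\in H$ is $\Gamma$-conjugate to $s$. Each such $t$ is regular, with $C_H(t)=C_\Gamma(t)$. So every character $\psi$ of $H$ in ${\rm Br}_{\langle x\rangle}(b)$ satisfies $|H|/\psi(1)=|H|_r|T|$.

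The group $C_J(x)$ is normal of $p$-power index in $H$, and $C_J(x)/Z_p$ is normal of $p$-power index in $C_N(\delta)$. Since $e'$ is supported on $p'$-elements, ${\rm Br}_{\langle\delta\rangle}(e)$ is the image of ${\rm Br}_{\langle x\rangle}(e')={\rm Br}_{\langle x\rangle}(e'b)$. Therefore the character of ${\rm Br}_{\langle\delta\rangle}(e)$ and some $\psi$ as above lie over a common character of $C_J(x)$. Their degrees have the same $p'$-part.

Thus $c(\langle\delta\rangle)=|H|_r\,|T|_{p'}$. Finally, $|\Gamma|_r/|H|_r=q^d$. ∎

**4.5.** Let $p=3$. Let $\mathbf G$ be adjoint of type $D_4$, and let $\tau$ be its standard graph automorphism of order $3$. Let $F$ be the product of the standard $x$-power Frobenius map with a power of $\tau$. Then $H=\mathbf G^F$ has type $D_4(x)$ or ${}^3D_4(x)$, and $C_H(\tau)=G_2(x)$. If $r\ne3$, define $\epsilon$ by $x\equiv\epsilon\pmod3$.

(4.5.1) *An element of order $3$ in $H\tau$ whose centralizer in $H$ has a block of defect zero is $H$-conjugate to $\tau$.*

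Indeed, there is just one other class of elements of order $3$ in this coset. Its centralizer is $PGL_3^\epsilon(x)$ if $r\ne3$, and has a nontrivial normal $3$-subgroup if $r=3$ [14, 4.7.3 and 4.9.2]. By [13], each defect group of $GL_3^\epsilon(x)$ contains the Sylow $3$-subgroup of a maximal torus, which is never central. So $PGL_3^\epsilon(x)$ has no block of defect zero.

For $r\ne3$, the characters of defect zero of $G_2(x)$ are of two kinds.

* **(R)** The characters $\pm R_{\mathbf T_0}(\lambda)$, where $\lambda$ is in general position and $\mathbf T_0$ has type $-\epsilon w$ with $w^3=1$.
* **(U)** One unipotent character, of degree $\frac12x(x-\epsilon)(x^3-\epsilon)$.

This follows from Jordan decomposition and the tables in [9, §13.9]. The tori in (R) are those of order prime to $3$. A centralizer of type $A_2$ has a central element of order $3$. One of type $A_1$ or $A_1\tilde A_1$ has order divisible by $3$, while its unipotent degrees are powers of $x$.

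**Lemma 4.6.** *Let $(H,e)$ be a $\langle\tau\rangle$-pair. Let $\theta$ and $\eta$ be the characters of $e$ and ${\rm Br}_{\langle\tau\rangle}(e)$. Then $\theta$ is real, and $c(1)/c(\langle\tau\rangle)$ is as follows.*

| | $D_4(x)$ | ${}^3D_4(x)$ |
|---|---|---|
| $r=3$ | $(x^4-1)^2$ | $x^8+x^4+1$ |
| $\eta$ of kind (R) | $x^6(x+\epsilon)^2$ | $x^6(x^2-\epsilon x+1)$ |
| $\eta$ of kind (U) | $x^4(x+\epsilon)^2(x^2+1)^2$ | $x^4(x^2-\epsilon x+1)(x^4-x^2+1)$ |

**Proof:** If $r=3$, both characters are Steinberg characters, up to a linear character of order at most $2$. The ratio is then $|H:G_2(x)|_{3'}$. From now on $r\neq3$. Note that $\eta$ determines $e$, since distinct $\tau$-stable blocks have orthogonal Brauer images.

Let $\eta'=\pm R_{\mathbf T_0}(\lambda)$ be any character of kind (R). Then $\mathbf T=C_{\mathbf G}(\mathbf T_0)$ is a maximal torus of a $\tau$-stable Borel subgroup $\mathbf{TU}$, and $\mathbf T^\tau=\mathbf T_0$.

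On the rational character space of $\mathbf T/\mathbf T_0$, the automorphism $\tau$ acts as a plane rotation of order $3$. The Weyl group of $G_2$ commutes with $\tau$ and is generated by involutions, so it acts by signs. Its element $-1$ is the element $-1$ of the Weyl group of $D_4$. Hence $|\mathbf T^F:\mathbf T_0^F|$ equals $(x+\epsilon)^2$ in the untwisted case, and $x^2-\epsilon x+1$ in the twisted case.

In particular $\mathbf T^F$ is a $3'$-group, and $\lambda$ has a $\tau$-stable extension $\tilde\lambda$ to it. If $\tilde\lambda$ were trivial on a coroot, then $\lambda$ would be trivial on the sum of its $\tau$-orbit, which is a coroot of $G_2$. So $\tilde\lambda$ is nonsingular, and hence in general position [12, 5.16]. Therefore $\chi=\pm R_{\mathbf T}(\tilde\lambda)$ is irreducible, $\tau$-stable and of defect zero. It is real because the Weyl group contains $-1$.

Set $Y=\{g\in\mathbf G\mid g^{-1}F(g)\in\mathbf U\}$. For a $3'$-element $y\in G_2(x)$ we have
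$$R_{\mathbf T}(\tilde\lambda)(y)=|\mathbf T^F|^{-1}\sum_{t\in\mathbf T^F}\mathcal L\big((y,t),Y\big)\,\tilde\lambda(t)^{-1},$$
where $\mathcal L$ is the Lefschetz number. The terms are constant on $\tau$-orbits, so modulo $3$ only the $t\in\mathbf T_0^F$ contribute. For these, the fixed point formula [12, 3.2] gives
$$\mathcal L((y,t),Y)\equiv\mathcal L((y,t)\tau,Y)=\mathcal L((y,t),Y^\tau)\pmod 3 .$$
Since $Y^\tau$ is the corresponding variety for $G_2$, we get $R_{\mathbf T}(\tilde\lambda)(y)\equiv R_{\mathbf T_0}(\lambda)(y)$.

So the Brauer image of the block idempotent of $\chi$ is a nonzero multiple of that of $\eta'$, and hence equal to it. If $\eta=\eta'$, then $\theta=\chi$, and the ratio is $x^6|\mathbf T^F:\mathbf T_0^F|$.

Finally, $H$ has exactly one unipotent character $\chi$ of defect zero [9, §§13.8–13.9]. Its degree is $\frac12x^3(x-\epsilon)^3(x^3-\epsilon)$ in the untwisted case, and $\frac12x^3(x^3-\epsilon)^2$ in the twisted case. Being unique, it is real and $\tau$-stable.

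The block of $H\rtimes\langle\tau\rangle$ covering $\chi$ has a defect group of order $3$ which complements $H$. By (4.5.1) we may take this group to be $\langle\tau\rangle$. So $\chi$ has a correspondent of defect zero in $G_2(x)$, which is not of kind (R) by the above. Hence $\theta=\chi$ when $\eta$ is of kind (U), and the order formulas give the last row. ∎

**Theorem 4.7.** *Let $p$ be odd and $U\cong C_p\times C_p$. Every $U$-pair $(\hat N,e)$ satisfies*
$$2[S]=0\qquad\text{and}\qquad c(1)\,c(U)^p=\prod_{|A|=p}c(A).\tag{4.7.1}$$

**Proof:** For any fixed subgroup $A_0$ of order $p$, the second equality is equivalent to
$$c(1)/c(A_0)=\prod_{A\ne A_0}c(A)/c(U).\tag{4.7.2}$$
If some $A_0$ acts trivially on $N$, then it acts trivially on $\hat N$. In that case $S$ is inflated from $U/A_0$, and both statements are clear.

By Lemma 4.3 and induction on $|N|$, we may assume that $N$ has no proper nontrivial $U$-stable normal subgroup. If $N$ is Abelian, then $U$ acts irreducibly and hence not faithfully. This settles all solvable groups.

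Otherwise $U$ permutes transitively the simple factors of $N$. Let $C$ be the stabilizer of one factor $L$, and suppose that $C\ne U$. The inverse images of distinct factors commute in $\hat N$, so $S$ is tensor induced from a $C$-algebra. Every $kC$-module is self-dual, so $2[S]=0$. Counting fixed points on $N$ and on a tensor basis of $S$ gives
$$c(A)=\gamma(A\cap C)^{|U:AC|}$$
for a suitable function $\gamma$. This implies (4.7.1) both for $C=1$ and for $|C|=p$.

So we may assume that $N=L$ is non-Abelian simple and that $U$ acts faithfully. No element $u\ne1$ of $U$ induces an inner automorphism, for otherwise $C_L(u)$ would have a central element of order $p$. Thus $U$ embeds in ${\rm Out}(L)$. By the classification and [14, 2.5.12], $L$ is one of the following groups, with $q=q_0^p$:

* $E_6^\epsilon(q)$, where $p=3$ divides $q-\epsilon$;
* $PSL_n^\epsilon(q)$, where $p$ divides $n$ and $q-\epsilon$;
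* $D_4(q)$, where $p=3$.

None of these has an exceptional multiplier. We may regard $e$ as a block of the universal $p'$-covering group $L^*$. By Lemma 4.3 and the solvable case, it suffices to treat $(L^*,e)$.

Let $\mathbf G^F$ be the adjoint group, and write $F=F_0^p$, where $\mathbf G^{F_0}$ has the same type over $q_0$. Every element of order $p$ in the coset $\mathbf G^FF_0$ of ${\rm Aut}(L)$ is $\mathbf G^F$-conjugate to $F_0$ [14, 4.9.1]. In the first two cases, $U\cap\mathbf G^F=\langle\delta\rangle$ has order $p$. Each other subgroup $A$ of order $p$ becomes $\langle F_0\rangle$ after a conjugation, and then $\delta\in\mathbf G^{F_0}$.

*Type $E_6$.* Lift $\delta$ to an element $g$ of the simply connected group. Then $F_0(g)=gz$ with $z$ central. The map $F_0$ fixes the center, which has order $3$, so $F(g)=gz^3=g$. Thus $\delta\in L$, and this case does not occur.

*Type $A$.* Lemma 4.4 gives $c(1)/c(\langle\delta\rangle)=q^d$. For $A=\langle F_0\rangle$, the image of $SL^\epsilon_n(q_0)$ is normal in $C_{L^*}(A)$. The element $\delta$ centralizes the quotient, since all the elements involved come from scalar multiples of elements of $GL_n^\epsilon(q_0)$. Lemmas 4.3 and 4.4 therefore give $c(A)/c(U)=q_0^d$. There are $p$ such subgroups $A$, so (4.7.2) holds.

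We now prove that $2[S]=0$. Let $e^\circ$ be the image of $e$ under $y\mapsto y^{-1}$. Every element of $GL_n^\epsilon(q)$ is conjugate to its transpose, so the inverse-transpose map sends each character to its complex conjugate. By Clifford's theorem, ${}^ae=e^\circ$ for some $a\in{\rm Aut}(L)$.

The blocks $e$ and $e^\circ$ have the same stabilizer $B$ in ${\rm Aut}(L)$, and $B$ contains $U$ and ${}^aU$. A Sylow $p$-subgroup of $B/L$ is metacyclic of odd order, so it has only one subgroup isomorphic to $C_p\times C_p$. After modifying $a$ by an element of $B$, we have $L\cdot{}^aU=LU$.

Both $U$ and a lifting of ${}^aU$ are then defect groups of the block $e$ of $L^*\rtimes U$. Indeed, $e$ has nonzero Brauer image at both, and defect groups meet $L^*$ trivially. So these two groups are conjugate, and we may assume that $a$ normalizes $U$.

As $kL^*e^\circ\cong S^{\rm op}$, an automorphism of $U$ sends $[S]$ to $-[S]$. Automorphisms preserve the coefficient of $\Omega_{U/1}$ in (3.2.3), so this coefficient vanishes. Hence $2[S]=0$.

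*Type $D_4$.* Triality fixes no nontrivial character of $Z(L^*)$, so $e$ is a block of $L$. By Lemma 4.3 and the solvable case, we may replace $L$ by $N=\mathbf G^F$. We may assume that $F_0\in U$. Another generator of $U$ then lies in $\mathbf G^{F_0}\tau$, and by (4.5.1) we may take $U=\langle\tau,F_0\rangle$.

The three subgroups $A\ne\langle\tau\rangle$ of order $p$ have centralizers of types $D_4(q_0)$, ${}^3D_4(q_0)$ and ${}^3D_4(q_0)$. By Lemma 4.6 the character of $e$ is real, so $2[S]=0$.

The two entries $f(x)$ and $g(x)$ in each row of the table satisfy $f(x^3)=f(x)g(x)^2$. So (4.7.2) follows once we know, for $r\ne3$, that the blocks $e_{\langle\tau\rangle}$ of $G_2(q)$ and $e_U$ of $G_2(q_0)$ are of the same kind.

Define a Gelfand–Graev idempotent $j\in kG_2(q)$ by using the trace to $\mathbb F_r$ on both simple root subgroups. It is fixed by $F_0$. Since $r\neq3$, its Brauer image at $\langle F_0\rangle$ is a Gelfand–Graev idempotent of $G_2(q_0)$.

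The idempotent $je_{\langle\tau\rangle}$ has rank $1$ in kind (R) and rank $0$ in kind (U) [12, 10.7], and the same holds over $q_0$. A fixed idempotent of rank $1$ has trace $1$, so it is not a relative trace, and its Brauer image is nonzero. Hence the two kinds agree. ∎

**4.8.** Fix a primitive root $g$ modulo $p$. For each prime $\ell\ne p$, choose an integer $a_\ell$ with $g^{a_\ell}\equiv\ell\pmod p$. On positive rational numbers prime to $p$, define a homomorphism
$$\Lambda\Big(\prod_\ell\ell^{n_\ell}\Big)=\frac2{p-1}\sum_\ell n_\ell a_\ell .\tag{4.8.1}$$
Then $\Lambda(y)$ is an even integer if $y\equiv1\pmod p$, and an odd integer if $y\equiv-1\pmod p$.

**Corollary 4.9.** *Let $p$ be odd, $U$ any finite $p$-group and $(\hat N,e)$ a $U$-pair. Then $h(A)=\Lambda\big(c(A)/c(U)\big)$ defines an element of $C(U)$. Moreover $[S]=\Psi(h)$ and $2[S]=0$.*

**Proof:** For each section $B/A$ of $U$, the pair $(C_{\hat N}(A),e_A)$ is a $B/A$-pair with algebra $S(A)$. Lemma 4.2 shows that $h$ takes integer values and satisfies the first hypothesis of Lemma 3.3. Theorem 4.7 gives the second hypothesis. The last equality follows from (3.2.4) and Theorem 4.7. ∎

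## 5. Gluing the local invariants of a block

**5.1.** We return to the notation of 1.1, with $p$ arbitrary, and set $\mathcal F=\mathcal F_{(b,G)}$. For $Q$ selfcentralizing, write $S_Q={\rm End}_k(V_Q)$ and
$$c_Q=|\bar C_G(Q)|\big/\dim V_Q .\tag{5.1.1}$$

We define a regular central $k^*$-extension $\hat{\mathcal I}$ of the groupoid of isomorphisms of $\mathcal F^{\rm sc}$. Consider the pairs $(x,s)$, where $x\in G$ conjugates $(Q,e_Q)$ to $(Q',e_{Q'})$ and $s:V_Q\to V_{Q'}$ is a linear isomorphism inducing the same map $S_Q\to S_{Q'}$ as $x$. A morphism from $Q$ to $Q'$ is such a pair, modulo $(x,s)\sim(xy,s\bar y)$ for $y\in C_G(Q)$, where $\bar y$ is the image of $y$ in $S_Q$. By definition,
$$\hat{\mathcal I}(Q)=\hat N_G(Q,e_Q)/C_G(Q).$$

**Lemma 5.2.** *Let $Q\trianglelefteq R$ be selfcentralizing subgroups of $P$, and set $U=R/Q$. Then $(\bar C_G(Q),\bar e_Q)$ is a $U$-pair with $c(U)=c_R$. The inclusion $C_G(R)\le C_G(Q)$ induces an isomorphism*
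$$\varepsilon^R_Q:S_R\cong\bar e_R\,S_Q(U)\,\bar e_R .\tag{5.2.1}$$
*These embeddings are transitive for $Q_0\le Q_1$ both normal in $Q_2$.*

**Proof:** Set $N=\bar C_G(Q)$. The inverse image of $C_N(U)$ in $C_G(Q)$ normalizes $R$ and centralizes $Q$ and $R/Q$, so it acts on $R$ as a $p$-group. Also $C_G(R)\cap Z(Q)=Z(R)$. Hence $\bar C_G(R)$ is a normal subgroup of $p$-power index in $C_N(U)$.

Since $e_Q$ is supported on $p'$-elements, ${\rm Br}_U(\bar e_Q)$ is the image of ${\rm Br}_R(e_Q)$. The inclusion of Brauer pairs therefore gives ${\rm Br}_U(\bar e_Q)\,\bar e_R=\bar e_R$. So we have a $U$-pair, and the block ${\rm Br}_U(\bar e_Q)$ covers $\bar e_R$.

This block has defect zero and the index is a power of $p$, so the stabilizer of $\bar e_R$ in $C_N(U)$ is $\bar C_G(R)$. The Fong–Reynolds correspondence now gives (5.2.1) and $c(U)=c_R$. Transitivity holds because all the maps come from inclusions of centralizers. ∎

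**Theorem 5.3.** *Let $b$ be a block of a finite group $G$, with defect group $P$ and Frobenius category $\mathcal F$.*

1. *Let $p$ be odd. Set $h(Q)=\Lambda(c_Q/c_P)$ if $Q$ is selfcentralizing, and $h(Q)=0$ otherwise. Then $h\in C(P)$, the class $v=\Psi(h)\in D(P)$ is $\mathcal F$-stable, and for every selfcentralizing $Q$ we have*
$$v(Q)=v_Q\quad\text{in }D(N_P(Q)/Q).\tag{5.3.1}$$

2. *For every $p$, the groupoid $\hat{\mathcal I}$ carries a normal $k^*$-folding, which is canonical for $p=2$ and depends only on $\Lambda$ for $p$ odd. It is induced by a unique regular central $k^*$-extension $\hat{\mathcal F}^{\rm sc}$ of $\mathcal F^{\rm sc}$, and for every selfcentralizing $Q$ we have*
$$\hat{\mathcal F}^{\rm sc}(Q)=\hat N_G(Q,e_Q)/C_G(Q).\tag{5.3.2}$$

**Proof:** Let $p$ be odd. Apply Lemmas 5.2 and 4.2 along a series from $Q$ to $P$ with steps of index $p$. This gives $c_Q\equiv\pm c_P\pmod p$, so $h$ takes integer values. The function $h$ is constant on $\mathcal F$-isomorphism classes, so $v$ is $\mathcal F$-stable by (3.2.2). (Conversely, Huang [15] shows that every stable class in the image of $\Psi$ comes from a stable function.)

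Now apply Corollary 4.9 to the $N_P(Q)/Q$-pair $(\bar C_G(Q),\bar e_Q)$. By Lemma 5.2, the function occurring there differs from $R/Q\mapsto h(R)$ by a constant. This proves (5.3.1).

Still assuming $p$ odd, we construct the auxiliary algebras required in 3.4. For selfcentralizing subgroups $A$ and $Q$, let $X_A(Q)$ be the set of $A$-conjugacy classes in $\mathcal F(A,Q)$. It is functorial for $\mathcal F$-isomorphisms of $Q$, and inner automorphisms act trivially on it. For $Q\trianglelefteq R$, restriction is a bijection
$$X_A(R)\cong X_A(Q)^{R/Q}.\tag{5.3.3}$$
Indeed, a morphism $\psi$ whose class is fixed extends to $R$ by the extension axiom. The extension takes values in $A$, because $C_P(\psi(Q))\le\psi(Q)$. Two extensions differ by conjugation by an element of $Z(Q)$ [6, Proposition A.8].

Let $A$ run over representatives of the $\mathcal F$-classes of selfcentralizing subgroups. By unitriangularity, there are unique integers $n_A$ such that
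$$h(Q)=\sum_{X_A(Q)\ne\emptyset}n_A$$
for all selfcentralizing $Q$. Set
$$T_Q={\rm End}_k\Big(\bigotimes_A\Omega\big(X_A(Q)\big)^{\otimes(-n_A)}\Big),\tag{5.3.4}$$
where negative powers mean powers of the dual. Each $x\in N_G(Q,e_Q)$ acts on this tensor product, by an element $t_Q(x)\in T_Q^*$, and $C_G(Q)$ acts trivially.

By (5.3.1) and (5.3.3), we have $[S_Q]+[T_Q]=0$. By (3.2.1) and (5.3.3), we have isomorphisms $T_Q(R/Q)\cong T_R$. They are transitive, and natural for $\mathcal F$-isomorphisms of pairs $Q\trianglelefteq R$. Other representatives $A$ give an isomorphic system.

Now let $p$ be arbitrary, and let $Q\trianglelefteq R$. An element of $\mathcal F(R)_Q$ is induced by some $x\in N_G(R,e_R)\cap N_G(Q)$, and $x$ fixes $e_Q$. Let $s\in S_Q^*$ induce the action of $x$. Then $s$ lies over the automorphism of $R/Q$ induced by $x$. Define $\bar s\in S_Q(R/Q)^*$ as follows:

* for $p=2$, by Proposition 3.5;
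* for $p$ odd, by (3.4.1) with $m=1$, $t=t_Q(x)$ and $\bar t=t_R(x)$.

The element $\bar s$ induces the action of $x$, so it commutes with $\bar e_R$. Hence
$$\bar e_R\,\bar s=\varepsilon^R_Q(s_R)$$
for a unique $s_R\in S_R^*$, which induces the action of $x$ on $S_R$.

By (3.4.2), the map $(x,s)\mapsto(x,s_R)$ is an isomorphism between the two $k^*$-extensions of $N_G(R,e_R)\cap N_G(Q)$. It sends $(y,\bar y)$ to $(y,\bar y)$ for $y\in C_G(R)$. Its inverse therefore induces a $k^*$-group homomorphism
$$\rho^R_Q:\hat{\mathcal I}(R)_Q\longrightarrow\hat{\mathcal I}(Q)$$
lifting the restriction map.

Condition (2.2.1) holds because every step commutes with conjugation by elements of $G$ inducing $\mathcal F$-isomorphisms.

For (2.2.2), let $Q_0\le Q_1$ be normal in $Q_2$, and let $s\in S_{Q_0}^*$ induce an element of $N_G(Q_2,e_{Q_2})$ normalizing $Q_0$ and $Q_1$. By (3.4.4), carrying $s$ to $S_{Q_0}(Q_2/Q_0)$ directly or through $S_{Q_0}(Q_1/Q_0)$ gives the same element. By (3.4.3), the second step commutes with cutting by $\bar e_{Q_1}$. Cutting by $\bar e_{Q_2}$ and using the transitivity in Lemma 5.2 gives $(s_{Q_1})_{Q_2}=s_{Q_2}$.

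We have thus obtained a normal folding, and Theorem 2.3 completes the proof. ∎
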